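\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\Lp}{L^p([0,\infty))}
\newcommand*{\Cpml}{C_{p,m,\lambda}}

\begin{document}

\title[Beurling--Ahlfors transform on radial functions]
{A short proof of the norm formula for the Beurling--Ahlfors transform
on radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Strzelecki's formula for the
$L^p$-norms of the operators $I-\lambda H_m$, which describe the
Beurling--Ahlfors transform on radial function subspaces. One argument
covers all values of the parameters: the definition of the constant, read
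as an inequality between slopes, already supplies the majorant needed for
the upper bound. We also recover the explicit norm of the Hardy operator
minus the identity.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $B$ denote the Beurling--Ahlfors transform,
\[
BF(z)=-\frac1\pi\operatorname{p.v.}\int_{\CC}\frac{F(w)}{(z-w)^2}\,dw .
\]
Iwaniec \cite{Iw} conjectured that its norm on $L^p(\CC)$, $1<p<\infty$,
is $\max\{p-1,1/(p-1)\}$; a proof is given in the recent preprint
\cite{Ag}. The norm on radial functions is a separate, one-dimensional
question. Indeed, Ba\~nuelos and Janakiraman \cite{BJ} showed that the
action of $B$ on radial functions, and on related subspaces indexed by
$m\in\mathbb{N}$, is described by $I-(1+m)H_m$, where
\[
H_mf(t)=\frac{1}{t^{1+m/2}}\int_0^t f(s)s^{m/2}\,ds,\qquad t>0 .
\]
Radial functions correspond to the Hardy operator $H_0$. For $1<p\le2$ the
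norm of $I-H_0$ was found in \cite{BJ}, and other proofs appear in
\cite{BO,Vo}. Strzelecki \cite{S17} then determined the norm of
$I-\lambda H_m$ for all admissible parameters. Our purpose is to give a
simpler proof of his theorem. Throughout we write
\[
g=\frac m2+\frac{p-1}{p}.
\]

\begin{theorem}[{\cite[Theorem~1.1]{S17}}]\label{thm:main}
Let $1<p<\infty$, $m>-2(p-1)/p$, and $\lambda\in\RR$. Then
\begin{equation}\label{ineq:main}
\|f-\lambda H_mf\|_p\le\Cpml\|f\|_p,\qquad f\in\Lp,
\end{equation}
and the constant, given by
\begin{equation}\label{eq:C}
\Cpml^p=\sup_{\alpha<g<\beta}
\frac{(\beta-g)|\alpha-\lambda|^p+(g-\alpha)|\beta-\lambda|^p}
     {(\beta-g)|\alpha|^p+(g-\alpha)|\beta|^p},
\end{equation}
is the best possible. For $m=0$ and $\lambda=1$,
\begin{equation}\label{eq:Cp}
C_{p,0,1}^p
=\sup_{\alpha\le(p-1)/p}\frac{|\alpha-1|^p}{p(1-\alpha)-1+|\alpha|^p}
=\begin{cases}
\frac{1}{(p-1)^p}&\text{if }1<p\le2,\\[3pt]
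\frac{(1+|\alpha_p|)^{p-2}}{p-1}&\text{if }p>2,
\end{cases}
\end{equation}
where $\alpha_p$ is the only negative root of
$(p-1)\alpha+2-p=|\alpha|^{p-2}\alpha$.
\end{theorem}

\begin{remark}
We may and do assume that $f$ is real-valued. For complex $f$, apply the
$p$-th power of \eqref{ineq:main} to $\operatorname{Re}(e^{i\theta}f)$ and
integrate over $\theta\in[0,2\pi]$; the integral
$\int_0^{2\pi}|\operatorname{Re}(e^{i\theta}z)|^p\,d\theta$ is a fixed
positive multiple of $|z|^p$.
\end{remark}

As in \cite{S17}, we obtain \eqref{ineq:main} by integrating an affine
majorant of the function $x\mapsto|x-\lambda|^p-\Cpml^p|x|^p$. The test
functions which give sharpness also come from that paper. The difficulty
there lies in constructing the majorant. The cases $\lambda\le0$ and $p=2$
are treated separately, and what remains is split in two. In the main case
one studies the boundary behavior of the quotient in \eqref{eq:C}, finds an
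interior maximizer, turns the first order conditions into a double tangent,
and checks its position by a convexity analysis. The sequel \cite{S20}
integrates by parts on the whole half-line, so that the sign of the slope no
longer matters, and we do the same. For the majorant, however, it refers
back to \cite{S17}.

Our main observation is that this construction can be omitted. The
definition \eqref{eq:C} says that one set of slopes lies below another, and
any number between the two sets is the slope of a majorant
(Proposition~\ref{prop:majorant}). No maximizer, derivative, or case
distinction is involved.

The explicit value \eqref{eq:Cp} still requires a calculation. Sinnamon
\cite{Si}, extending a method of Jameson \cite{Ja}, gave a quick proof of
the value of $\|I-H_0\|$; it works on a dense set of exponents and then uses
interpolation and, for $p<2$, duality. We use the special function of
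\cite{S17}, normalized so that its derivative factors as in
\cite[Lemma~1]{Si}. For $p<2$, a reflection then replaces the auxiliary
inequalities in $p$ needed in both of those papers.

Section~\ref{sec:back} explains the idea of the proof and carries out the
calculation needed for \eqref{eq:Cp}. Section~\ref{sec:proof} proves the
theorem; its treatment of \eqref{ineq:main} and of sharpness is independent
of Section~\ref{sec:back}. We use only calculus and the inequalities of
H\"older and Minkowski. We write $\phi(y)=|y|^{p-2}y$, with $\phi(0)=0$.

\section{Backstage: two-point distributions and the special function}
\label{sec:back}

\subsection{Motivation}

This subsection is not used in the proofs. The quotient in \eqref{eq:C}
equals $\EE|X-\lambda|^p/\EE|X|^p$, where $X$ takes the two values
$\alpha,\beta$ and has mean $g$. On the other hand, let $h=H_mf$ and equip
the half-line with the probability measure proportional to $|h|^p\,dt$.
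Lemma~\ref{lem:identity} below says that $X=f/h$ has mean $g$, and
\eqref{ineq:main} becomes $\EE|X-\lambda|^p\le\Cpml^p\EE|X|^p$.

So the task is to pass from two-point distributions with a given mean to all
distributions with that mean. It is classical that the latter are mixtures
of the former, and this fact has been used to find sharp bounds for centered
moments; see \cite{Mo,Pi} and the account in \cite{SS}.
Proposition~\ref{prop:majorant} is the dual form of this principle. Its
proof is the familiar one-dimensional step in the proof of the Hahn--Banach
theorem.

\subsection{The special function for $m=0$ and $\lambda=1$}

For $p>2$, the substitution $\alpha=-r$ turns the equation for $\alpha_p$
into $r^{p-1}-(p-1)r-(p-2)=0$. The left-hand side is convex on $[0,\infty)$,
negative at $0$, and tends to $+\infty$. Hence $\alpha_p$ exists and is
unique.

Let $K_p$ be the rightmost expression in \eqref{eq:Cp}, and put
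\[
a=\begin{cases}(p-1)/p&\text{if }1<p\le2,\\ \alpha_p&\text{if }p>2,\end{cases}
\qquad
b=\frac{(1-a)^{p-2}}{p-1},
\qquad
Q(\alpha)=\frac{|\alpha-1|^p}{|\alpha|^p+p-1-p\alpha}.
\]
The denominator of $Q$ is positive for $\alpha\le(p-1)/p$.

\begin{proposition}\label{prop:special}
We have $Q(a)=K_p$, and for all $x,y\in\RR$,
\begin{equation}\label{ineq:special}
|x-y|^p-K_p|x|^p\le-b\,\phi(y)\bigl(px-(p-1)y\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Both sides of \eqref{ineq:special} are continuous, and are multiplied by
$|\tau|^p$ when $(x,y)$ is multiplied by $\tau\in\RR$. So we may take $x=1$,
and the claim becomes $F\le K_p$, where
\[
F(y)=|y-1|^p+b\,\phi(y)\bigl(p-(p-1)y\bigr).
\]
The function $F$ is continuous, and for $y\ne0,1$,
\begin{equation}\label{eq:derivative}
F'(y)=p(y-1)\bigl(|y-1|^{p-2}-|(1-a)y|^{p-2}\bigr).
\end{equation}

Let $1<p\le2$. Since $pa=p-1$, both $Q(a)$ and $F(1/a)$ are equal to
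$(1/a-1)^p=K_p$. By \eqref{eq:derivative}, $F'\ge0$ on $(1,1/a)$ and
$F'\le0$ on $(1/a,\infty)$, so $F\le K_p$ on $[1,\infty)$. For $s>0$,
$s\ne1$,
\[
\frac{d}{ds}\bigl(F(1+s)-F(1-s)\bigr)
=p(1-a)^{p-2}s\bigl(|1-s|^{p-2}-(1+s)^{p-2}\bigr)\ge0 .
\]
Hence $F(1-s)\le F(1+s)\le K_p$ for all $s\ge0$.

Let $p>2$, so that $a<0$ and $K_p=b$. Multiplying the equation for $a$ by
$a$ gives $|a|^p=(p-1)a^2+(2-p)a$, that is,
$|a|^p+p-1-pa=(p-1)(1-a)^2$. Thus $Q(a)=b$, and therefore
\[
F(1/a)=|a|^{-p}\bigl((1-a)^p-b(p-1-pa)\bigr)=b=F(1).
\]
By \eqref{eq:derivative}, $F'(y)$ has the sign of
\[
(y-1)\bigl((y-1)^2-(1-a)^2y^2\bigr)=(y-1)(ay-1)\bigl((2-a)y-1\bigr).
\]
This cubic has a negative leading coefficient and roots $1/a<1/(2-a)<1$.
So $F$ attains its maximum at $1/a$ or at $1$, and $F\le b=K_p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Preliminary results}

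Fix $p,m,\lambda$ as in the theorem and write $C=\Cpml$. Note that $g>0$
and $1+m/2=g+1/p$. Since $H_mf(t)=\int_0^1f(tu)u^{m/2}\,du$, Minkowski's
integral inequality gives Hardy's bound
\begin{equation}\label{ineq:hardy}
\bigl\|H_m|f|\bigr\|_p\le\|f\|_p\int_0^1u^{m/2-1/p}\,du=g^{-1}\|f\|_p .
\end{equation}
In particular, for $f\in\Lp$ the integral defining $H_mf(t)$ converges
absolutely for almost every $t>0$, hence for every $t>0$, and $H_m$ is
bounded on $\Lp$.

\begin{lemma}\label{lem:sharp}
The norm of $I-\lambda H_m$ on $\Lp$ is at least $C$. In particular,
$C<\infty$.
\end{lemma}

\begin{proof}
Given $\alpha<g<\beta$, let $f(t)=\beta t^{\beta-g-1/p}$ for $t<1$ and
$f(t)=\alpha t^{\alpha-g-1/p}$ for $t\ge1$. Then $\int_0^tf(s)s^{m/2}\,ds$
equals $t^\beta$ for $t<1$ and $t^\alpha$ for $t\ge1$. Thus $H_mf(t)$ equals
$t^{\beta-g-1/p}$ and $t^{\alpha-g-1/p}$, respectively, and for every
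$\mu\in\RR$,
\[
\|f-\mu H_mf\|_p^p
=\frac{|\beta-\mu|^p}{p(\beta-g)}+\frac{|\alpha-\mu|^p}{p(g-\alpha)}.
\]
The ratio of the values at $\mu=\lambda$ and $\mu=0$ is the quotient in
\eqref{eq:C}.
\end{proof}

\subsection{Key tools}

The first tool is the classical identity behind Hardy's inequality
(cf.\ \cite{S20}).

\begin{lemma}\label{lem:identity}
If $f\in\Lp$ and $h=H_mf$, then $\int_0^\infty\phi(h)(f-gh)\,dt=0$.
\end{lemma}

\begin{proof}
The function $h$ is locally absolutely continuous on $(0,\infty)$, and
$th'=f-(g+1/p)h$ almost everywhere. Hence $G(t)=t|h(t)|^p$ is locally
absolutely continuous, with
\[
G'=|h|^p+p\,\phi(h)\,th'=p\,\phi(h)(f-gh).
\]
By \eqref{ineq:hardy} and H\"older's inequality $G'$ is integrable, so $G$
has limits at $0$ and at $\infty$. Both limits vanish, because
$\int_0^\infty G(t)\,dt/t=\|h\|_p^p<\infty$.
\end{proof}

The second tool is the majorant.

\begin{proposition}\label{prop:majorant}
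There is $D\in\RR$ such that for all $x,y\in\RR$,
\begin{equation}\label{ineq:majorant}
|x-\lambda y|^p-C^p|x|^p\le D\,\phi(y)(x-gy).
\end{equation}
\end{proposition}

\begin{proof}
Let $V(x)=|x-\lambda|^p-C^p|x|^p$. By \eqref{eq:C}, whenever
$\alpha<g<\beta$ we have $(\beta-g)V(\alpha)+(g-\alpha)V(\beta)\le0$, that
is,
\[
\frac{V(\beta)}{\beta-g}\le\frac{V(\alpha)}{\alpha-g}.
\]
Choose a real number $D$ between the supremum of the left-hand side over
$\beta>g$ and the infimum of the right-hand side over $\alpha<g$. Then
$V(x)\le D(x-g)$ for all $x\ne g$. Replacing $x$ by $x/y$ and multiplying by
$|y|^p$ gives \eqref{ineq:majorant} when $y\ne0$ and $x\ne gy$. The
remaining points follow by continuity.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of inequality \eqref{ineq:main} and of its sharpness]
Put $x=f(t)$ and $y=H_mf(t)$ in \eqref{ineq:majorant} and integrate over
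$(0,\infty)$. By Lemma~\ref{lem:identity},
\[
\|f-\lambda H_mf\|_p^p-C^p\|f\|_p^p\le0 .
\]
By Lemma~\ref{lem:sharp}, no smaller constant is possible.
\end{proof}

\begin{proof}[Proof of formula \eqref{eq:Cp}]
Let $m=0$ and $\lambda=1$, so that $g=(p-1)/p$. The right-hand side of
\eqref{ineq:special} is $-pb\,\phi(y)(x-gy)$. Integrating it in the same way
gives $\|f-H_0f\|_p^p\le K_p\|f\|_p^p$, whence $C^p\le K_p$ by
Lemma~\ref{lem:sharp}. For $\beta=1$ the quotient in \eqref{eq:C} is
$Q(\alpha)$, so $Q(\alpha)\le C^p$ for $\alpha<g$, and by continuity also
for $\alpha=g$. Since $a\le g$, Proposition~\ref{prop:special} yields
\[
K_p=Q(a)\le\sup_{\alpha\le g}Q(\alpha)\le C^p\le K_p .
\]
Equality holds throughout, which is \eqref{eq:Cp}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag}
A.~Agazzi, K.~Astala, R.~Ba\~nuelos, et al., \emph{Sharp higher
integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors
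transform}, preprint (2026), arXiv:2609.28311.

\bibitem{BJ}
R.~Ba\~nuelos and P.~Janakiraman, \emph{On the weak-type constant of the
Beurling--Ahlfors transform}, Michigan Math. J. \textbf{58} (2009), no.~2,
459--477.

\bibitem{BO}
R.~Ba\~nuelos and A.~Os\c{e}kowski, \emph{Sharp inequalities for the
Beurling--Ahlfors transform on radial functions}, Duke Math. J.
\textbf{162} (2013), no.~2, 417--434.

\bibitem{Iw}
T.~Iwaniec, \emph{Extremal inequalities in Sobolev spaces and
quasiconformal mappings}, Z. Anal. Anwendungen \textbf{1} (1982), no.~6,
1--16.

\bibitem{Ja}
G.~J.~O. Jameson, \emph{The $\ell_p$-norm of $C-I$, where $C$ is the
Ces\`aro operator}, Math. Inequal. Appl. \textbf{24} (2021), no.~2,
551--557.

\bibitem{Mo}
T.~F. M\'ori, \emph{Sharp inequalities between centered moments},
J. Inequal. Pure Appl. Math. \textbf{10} (2009), no.~4, Article 99.

\bibitem{Pi}
I.~Pinelis, \emph{Optimal re-centering bounds, with applications to
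Rosenthal-type concentration of measure inequalities}, arXiv:1111.2622.

\bibitem{SS}
E.~Shargorodsky and T.~Sharia, \emph{Sharp estimates for conditionally
centred moments and for compact operators on $L^p$ spaces},
arXiv:2008.06925.

\bibitem{Si}
G.~Sinnamon, \emph{Norm of the discrete Ces\`aro operator minus identity},
arXiv:2105.14200.

\bibitem{S17}
M.~Strzelecki, \emph{The $L^p$-norms of the Beurling--Ahlfors transform on
radial functions}, Ann. Acad. Sci. Fenn. Math. \textbf{42} (2017), no.~1,
73--93; arXiv:1511.07861.

\bibitem{S20}
M.~Strzelecki, \emph{Hardy's operator minus identity and power weights},
J. Funct. Anal. \textbf{279} (2020), no.~2, 108532; arXiv:1909.04780.

\bibitem{Vo}
A.~Volberg, \emph{Ahlfors--Beurling operator on radial functions},
preprint (2012), arXiv:1203.2291.

\end{thebibliography}

\end{document}
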